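# Electron-electron interactions in disordered rings of any dimension: the exact low-flux currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the leading effect of a weak electron-electron interaction $U$ on the persistent current of an Anderson ring at small flux $\varphi$ and temperature $T$. The results are proved for the exact canonical free energy, for any cross-section and any amount of disorder. The average current gains $AU\varphi\ln[1/(|U|+\varphi+T)]$ when $|U|\lesssim\varphi+T$, and at least this amount otherwise. The mean square current gains $BU\varphi$ when $|U|,T\ll\varphi$. The coefficients $A$ and $B$ are explicit integrals over the samples in which two levels cross at the Fermi energy. Averaged over the filling, both are strictly positive for the Hubbard interaction and for every other positive definite interaction. A repulsion of this kind is therefore paramagnetic and increases the typical current in every dimension. The same formulas determine the sign for a nearest neighbour interaction at weak disorder.

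---

Persistent currents have been measured in arrays of rings and in single rings for more than three decades [1–4]. Their sign and size have motivated many studies of electron-electron interactions. Ambegaokar and Eckern [5] found that a short-range repulsion gives a paramagnetic average current in a diffusive ring, and this result was later refined and rederived semiclassically [6]. These calculations are expansions for a good metal, at energies above the level spacing.

Ramin, Reulet and Bouchiat [7] computed the first order correction numerically on the Anderson model. They found that a Hubbard repulsion is paramagnetic and increases the typical current in 1D and 3D, while the effect of a nearest neighbour repulsion depends on the dimension. Their analytical argument is restricted to very weak disorder. Kamal, Musslimani and Auerbach [8] explained the 1D results by the avoided crossing of two plane waves, and left open the extension of this picture to diffusive 3D rings. Further evidence comes from the renormalization group in 1D [9] and from numerical work [10]. To our knowledge the signs found in Ref. [7] have not been proved at general disorder, even to first order.

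Here we prove them for the Hubbard interaction at low flux, in any dimension and at any disorder, and without truncating the expansion in $U$. We also obtain the asymptotic form of both corrections, which is singular, for an arbitrary density-density interaction. The two-level mechanism is that of Refs. [7,8], and nearly degenerate levels are also known to matter for the response of independent electrons [11]. The new point is that this mechanism becomes exact at low flux, however strong the disorder. Rare samples with a conical level crossing [12] at the Fermi energy then dominate the averages.

The sites of the ring are $i=(n,\alpha)$, where $n\in\mathbb Z_L$ labels the layers and $\alpha$ labels the $M$ channels. The channels are the vertices of an arbitrary connected graph, the cross-section. We assume $L\ge7$ and put $\Omega=LM$. The hamiltonian is

$$
\mathcal H=\sum_{ij\sigma}h_{ij}(\varphi)\,c^\dagger_{i\sigma}c_{j\sigma}
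+\frac U2\sum_{ij\sigma\sigma'}v_{ij}\,c^\dagger_{i\sigma}c^\dagger_{j\sigma'}c_{j\sigma'}c_{i\sigma},
\tag{1}
$$

with $\varphi=2\pi\Phi/\Phi_0>0$. The hopping is $-e^{\pm i\varphi/L}$ along the ring and $-1$ within a layer. The energies $h_{ii}=w_i$ are independent and uniform in $[-W/2,W/2]$, with any $W>0$. The matrix $v$ is real and symmetric, and $v_{ij}=\delta_{ij}$ is the Hubbard model.

Let $F$ be the free energy of $N$ electrons, $2\le N\le2\Omega-2$, or their ground state energy if $T=0$. The current is $I(U)=-\partial_\varphi F$, with a one-sided derivative at a kink. A positive current is paramagnetic. Brackets denote the disorder average, and $\langle f;\mathcal E\rangle$ is the average of $f$ times the indicator of the event $\mathcal E$. Constants and error terms may depend on the lattice, $W$, $v$ and $N$.

Let $\epsilon_1\le\epsilon_2\le\dots$ be the levels of $h(\varphi)$. The many-body gap at $U=0$ is $\Delta_\varphi=\epsilon_{p+1}-\epsilon_p$ for $N=2p$. For $N=2p+1$ it is the smaller of this spacing and the next one. We call a sample with $\Delta_0=0$ a *crossing*.

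If the degenerate level is double, take a real orthonormal basis $\psi_1,\psi_2$ of it and put $u=(\psi_1+i\psi_2)/\sqrt2$. In nearby samples the two levels are described by a matrix $\bar\epsilon+X\sigma_z+Y\sigma_x$, and at the crossing $dX+i\,dY=\sum_iu_i^2\,dw_i$. The crossing is *regular* if the level is exactly double, $dX$ and $dY$ are independent, and all $|w_i|<W/2$. On regular crossings we define

$$
J=|\langle u|\partial_\varphi h|u\rangle|,\qquad
q=\sum_{ij}v_{ij}\,u_i^2\,\bar u_j^{\,2},\qquad
\langle f\rangle_\times=\langle f\,\delta(X)\delta(Y)\rangle .
\tag{2}
$$

None of these depends on the basis, and we shall see that $\langle1\rangle_\times$ is finite. For even $N$ we put

$$
A=2\pi\,\langle J^2q\rangle_\times,\qquad B=\frac{16\pi}{3}\,\langle J^3q\rangle_\times ,
\tag{3}
$$

and for odd $N$ we put $A=B=0$.

Our result concerns the limit $\kappa=|U|+\varphi+T\to0$. If $|U|/(\varphi+T)$ stays bounded, then

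$$
\langle I(U)\rangle-\langle I(0)\rangle=[A+o(1)]\,U\varphi\ln(1/\kappa).
\tag{4}
$$

With no condition on the ratios of the three parameters,

$$
\langle I(U)\rangle-\langle I(0)\rangle\ge AU\varphi\ln(1/\kappa)-o\big(|U|\varphi\ln(1/\kappa)\big).
\tag{5}
$$

If $(|U|+T)/\varphi\to0$, then

$$
\langle I(U)^2\rangle-\langle I(0)^2\rangle=[B+o(1)]\,U\varphi .
\tag{6}
$$

For the Hubbard interaction, and for any positive definite $v$, we shall show that $A,B\ge0$ for every $N$. Moreover, among any $4M+2$ consecutive even values of $N$, at least one has $A,B>0$, whatever $W$. If $L\ge12$, both coefficients are thus strictly positive after the average over fillings between $1/4$ and $3/4$ used in Ref. [7].

In particular, the first order corrections to the average and mean square currents at $T=0$ behave as $AU\varphi\ln(1/\varphi)$ and $BU\varphi$. For $|U|\lesssim T$ the linear susceptibility gains $AU\ln(1/T)$. The diffusive current of Ref. [5] also contains a logarithm, but it comes from energies above the level spacing. The one in Eq. (4) comes from arbitrarily small gaps.

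The proof begins by counting the samples with a small gap. Minami's estimate [13] bounds the probability of $\Delta_\varphi\le\lambda$ by $C\lambda$. We need $C\lambda^2$, uniformly in the flux, and we need the irregular crossings to carry no weight. This does not follow from a count of codimensions, since only the diagonal of $h$ is random. We use two facts about multi-affine polynomials, that is, polynomials of degree at most one in each variable. The first is an elementary real counterpart of a theorem of Bath, Mustață and Walther [14], which suggested it.

**(I)** *Let $\mathbf f=(f_1,\dots,f_k)$ be real multi-affine polynomials, not all zero, with no common nonconstant factor. For any bounded box there is $\gamma>1$ such that the integral of $|\mathbf f|^{-\gamma}$ over the box is finite. It stays bounded under small changes of the coefficients of $\mathbf f$.*

For vectors $\mathbf a,\mathbf b$ put $\omega=|\mathbf a|+|\mathbf b|$. Then

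$$
\mathrm{meas}\{\xi:\ |\xi|\le\xi_0,\ |\mathbf a+\mathbf b\xi|\le\lambda\}\le C\lambda/\omega .
\tag{7}
$$

Indeed, if $|\mathbf b|\ge\omega/(2\xi_0+2)$ the set has length at most $2\lambda/|\mathbf b|$. Otherwise $|\mathbf a+\mathbf b\xi|\ge\omega/2$ on the whole interval.

We prove (I) by induction on the number of variables, the case of no variable being trivial. Write $\mathbf f=\mathbf a+\mathbf b\xi$, where $\xi$ is the last variable. If $\mathbf b\equiv0$, we apply the induction hypothesis to the perturbed family at each fixed $\xi$.

If some $b_l\not\equiv0$, then $\mathbf a\wedge\mathbf b\not\equiv0$. Otherwise we would have $b_l\mathbf f=(a_l+b_l\xi)\mathbf b$, and the irreducible factor of $a_l+b_l\xi$ that contains $\xi$ would divide all of $\mathbf f$. Now $|\mathbf a+\mathbf b\xi|\ge|\mathbf a\wedge\mathbf b|/\omega$, and $\omega$ is bounded. Together with Eq. (7) this gives, for $\gamma>1$,

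$$
\int_{|\xi|\le\xi_0}|\mathbf a+\mathbf b\xi|^{-\gamma}d\xi\le C\,\omega^{-1}\,|\mathbf a\wedge\mathbf b|^{1-\gamma}.
$$

The family $(\mathbf a,\mathbf b)$ has no common factor, so by induction $\omega^{-1}$ is integrable to a power larger than one. A small negative power of $|\mathbf a\wedge\mathbf b|$ is also integrable. This follows from the Remez inequality [15]: on a box, a polynomial $P$ of degree $d$ obeys $\mathrm{meas}\{|P|\le\lambda\}\le C(\lambda/\sup|P|)^{1/d}$. Both bounds are uniform under small perturbations. Hölder's inequality, with $\gamma$ close to 1, completes the induction.

**(II)** *For any two sites $x\ne y$, the $(x,y)$ cofactor $f$ of $h(0)$ is an irreducible multi-affine polynomial which depends on all the $w_i$ with $i\ne x,y$.*

The cofactor is a sum over self-avoiding paths from $x$ to $y$. Each path contributes, up to a sign, the determinant of $h(0)$ on the sites that it avoids. Distinct irreducible factors of a multi-affine polynomial have no variable in common. We write $i\approx j$ if $w_i$ and $w_j$ occur in the same factor of $f$, and we must show that there is a single class.

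Let $S$ be a set of sites containing $x$ and $y$. The coefficient of $\prod_{i\notin S}w_i$ in $f$ is, up to a sign, the cofactor $f^S$ of the graph induced on $S$. This coefficient can be extracted factor by factor. Hence $i\approx j$ whenever $w_i$ and $w_j$ occur in the same irreducible factor of some $f^S\ne0$. We use this in two ways.

First, call a site *far* if it is neither $x$, nor $y$, nor a neighbour of either. A far site $i$ is equivalent to each of its neighbours $j$. To see this, remove $i$ and its neighbours. The rest of the lattice is connected, since each channel stays connected and some layer is intact. Let $S$ consist of $i$, $j$ and a shortest path from $x$ to $y$ in the rest. Within $S$ the only neighbour of $i$ is $j$, so

$$
f^S=\pm(w_iw_j-1)+w_i\,g ,
$$

where $g$ collects the paths through $j$ and contains neither $w_i$ nor $w_j$. As a polynomial in $w_i$ this has constant term $\mp1$, so it is irreducible.

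Second, suppose $x$ and $y$ are not adjacent and lie on a cycle $S$ without chords. Then all the other sites of $S$ are equivalent. Indeed $f^S=\pm D_1\pm D_2$, where $D_1$ and $D_2$ are the determinants of the two open arcs. For $i$ and $j$ on different arcs,

$$
f^S\partial_i\partial_jf^S-\partial_if^S\,\partial_jf^S=\pm\,\partial_iD_1\,\partial_jD_2\ne0,
$$

whereas the left side would vanish if $w_i$ and $w_j$ were in different factors.

For $M=1$, the first rule proves (II) when $x$ and $y$ are adjacent, and the second rule proves it when they are not.

For $M\ge2$, let $x=(0,\alpha)$ and $y=(n,\beta)$. Since $L\ge7$, some layer is entirely far, and it lies in one class $\mathcal C$. A channel other than $\alpha,\beta$ has at most one bond without a far end, so it lies in $\mathcal C$. If $\alpha=\beta$, each remaining site has a far neighbour in another channel, and we are done.

If $\alpha\ne\beta$, every bond of these two channels that avoids $x$ and $y$ has a far end, unless $\alpha$ and $\beta$ are neighbours and $n=\pm2$. In that case take $n=2$ by reflection. Only the sites $(1,\alpha)$ and $(1,\beta)$ are then left out. The second rule puts them in $\mathcal C$, through the chordless cycle

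$$
x,\ (1,\alpha),\ (1,\beta),\ y,\ (3,\beta),\ (4,\beta),\ (4,\alpha),\ (5,\alpha),\dots,(L-1,\alpha).
$$

This proves (II). We can now count the small gaps.

**(III)** *For all small $\varphi$, including $\varphi=0$, and all $\lambda>0$,*

$$
\mathrm{Prob}(\Delta_\varphi\le\lambda)\le C\lambda^2 .
\tag{8}
$$

*For every $\varepsilon>0$, the set of irregular crossings has a neighbourhood $\mathcal N$ such that, for all small enough $\lambda$ and $\varphi$,*

$$
\mathrm{Prob}(\Delta_\varphi\le\lambda,\ w\in\mathcal N)\le\varepsilon\lambda^2 .
\tag{9}
$$

We may assume $\lambda\le1$. Suppose that two levels lie in $[e-\lambda,e+\lambda]$, and put $z=e+i\lambda$. Then $\mathrm{Im}\,(h-z)^{-1}\ge\Pi/2\lambda$, where $\Pi$ projects on the two eigenvectors. By the Cauchy–Binet formula, the $2\times2$ block of $\Pi$ on some pair of sites $x,y$ has determinant at least $\Omega^{-2}$. Its smaller eigenvalue is then at least $\Omega^{-2}$ too. The corresponding block of $(h-z)^{-1}$ thus has an inverse $K$ with $\|K\|\le2\Omega^2\lambda$.

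As in Ref. [13], $K$ is a Schur complement. It equals $\mathrm{diag}(w_x,w_y)$ plus a matrix independent of $w_x$ and $w_y$. Once the other energies are fixed, $w_x$ and $w_y$ are therefore confined to intervals of length $O(\lambda)$.

The entry $K_{xy}$ is, up to a sign, the off-diagonal cofactor of $h-z$ divided by the determinant of $h-z$ on the other sites. That determinant is bounded. Hence the cofactor is $O(\lambda)$, and it remains so when $z$ is replaced by $e$.

Choose a third site $t$ and write the real part of this cofactor as $a+b\,(w_t-e)$. Here $a$ and $b$ are multi-affine in the $\Omega-3$ remaining variables $w'-e$. By (II) they are coprime at $\varphi=0$, and their coefficients are continuous in $\varphi$. By Eq. (7), $w_t$ is confined to a set of length $C\lambda/(|a|+|b|)$.

If $\Delta_\varphi\le\lambda$, all this holds for an interval of values of $e$ of length at least $\lambda$. Integrating over $e$, and using (I) with Hölder's inequality, we obtain for any set $\mathcal N$ of samples

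$$
\mathrm{Prob}(\Delta_\varphi\le\lambda,\ w\in\mathcal N)
\le C\lambda^2\sum_{x,y}\int_{\mathcal N_{xy}}\frac{de\,dw'}{|a|+|b|}
\le C\lambda^2\sum_{x,y}|\mathcal N_{xy}|^{1-1/\gamma}.
\tag{10}
$$

Here $\mathcal N_{xy}$ is the projection of the contributing pairs $(e,w)$ on the space of $(e,w')$, which has dimension $\Omega-2$. It is bounded, so Eq. (8) follows.

For Eq. (9), consider the pairs $(e,w)$ formed by an irregular crossing and its degenerate energy. They form a compact semi-algebraic set, and we claim that its dimension is at most $\Omega-3$.

If $e$ has multiplicity $k$, there are $k$ sites whose removal makes $h(0)-e$ invertible. The $k\times k$ Schur complement $K$ on these sites vanishes. Its diagonal entries fix $k$ of the energies as rational functions of the other $\Omega+1-k$ variables, which include $e$. This proves the claim for $k\ge4$.

For $k=3$, with sites $x,y,t$, the equation $K_{xy}=0$ removes one more dimension. It is not an identity, because $x$ and $y$ stay connected when $t$ is removed.

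For $k=2$, the equation $K_{xy}=0$ reads $f=0$ and leaves dimension $\Omega-2$. The differential $dK$ is the restriction of $\mathrm{diag}(dw_i)$ to the eigenspace, in a suitable basis. If $df\ne0$ its three entries are independent, and then so are $dX$ and $dY$. A failure of independence therefore requires $a=b=0$. As $a$ and $b$ are coprime, this leaves dimension at most $\Omega-3$. Finally, crossings persist under a common shift of $e$ and all the $w_i$. Those with some $|w_i|=W/2$ thus also have dimension at most $\Omega-3$.

The claim implies that each projection of this set on $(e,w')$ is compact and has measure zero. If $\mathcal N$ is the $\delta$-neighbourhood of the irregular crossings and $\lambda,\varphi\le\delta$, then $\mathcal N_{xy}$ lies within $O(\delta)$ of such a projection. Its measure tends to zero with $\delta$, and Eq. (10) gives Eq. (9).

Near a regular crossing $\Delta_0=2\sqrt{X^2+Y^2}$. Equations (8) and (9) therefore show that $\langle1\rangle_\times$ is finite and that $\mathcal N$ contributes $O(\varepsilon)$ to it. Equation (8) also gives

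$$
\langle\Delta_\varphi^{-1};\Delta_\varphi\le\lambda\rangle\le C\lambda,\qquad
\langle\Delta_\varphi^{-2};\lambda\le\Delta_\varphi\le\lambda'\rangle\le C\Big(1+\ln\frac{\lambda'}{\lambda}\Big),\qquad
\langle\Delta_\varphi^{-n};\Delta_\varphi\ge\lambda\rangle\le C\lambda^{2-n}
\tag{11}
$$

for $n=3,4$.

We next control the higher orders in $U$, which are not small in the samples with the smallest gaps. Let $R$ be a large constant and put $s=\Delta_0$. We denote by $I_0$ the current at $U=T=0$, by $U\delta I$ its first order correction, and by $D$ the slope $\partial_\varphi\delta I$ at zero flux.

At real values of the parameters the current is bounded. It also obeys

$$
I(U)\ge-C\varphi .
\tag{12}
$$

Indeed $F$ is a minimum over density matrices of functions of $\varphi$ with bounded second derivative. So $F-C\varphi^2/2$ is concave, and it is even by time reversal.

We use two analytic continuations of $F$ in $(U,\varphi)$. First, a complex perturbation of $\mathcal H$ of norm at most $T/4$ changes the partition function by a relative amount at most $e^{1/4}-1$, by the Dyson series. Hence $I$ is analytic and bounded within a radius $cT$ of any real point.

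Second, let $\Delta_\varphi\ge RT$. A complex perturbation of the free hamiltonian of norm at most $\Delta_\varphi/4$ leaves an isolated analytic lowest eigenvalue $E$ [16]. For odd $N$ it stays a doublet by spin symmetry. The other eigenvalues have real parts higher by at least $\Delta_\varphi/2$, so $F-E$ is analytic and $O(T)$. Hence $I$ is analytic and bounded within a radius $c\Delta_\varphi$ of $(0,\varphi)$, and its thermal part is $O(T/\Delta_\varphi)$ there.

Put $I_{\rm int}=I(U)-I(0)$. Since the current is odd in $\varphi$, Cauchy's estimates give

$$
|I_{\rm int}|\le\frac{C|U|}{\Delta_\varphi},\qquad
|I_{\rm int}|\le\frac{C|U|\varphi}{T^2},\qquad
|I(0)|\le\frac{C\varphi}{s}.
\tag{13}
$$

Outside the discs of analyticity, the first and third bounds hold because the current is bounded. For $s\ge R\kappa$, the expansion about $U=\varphi=0$ gives

$$
I_{\rm int}=U\varphi\,\big[D+O(\kappa/s^3)\big],\qquad |D|\le C/s^2 .
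\tag{14}
$$

By Eq. (11), the error in Eq. (14) averages to $O(|U|\varphi)$. It remains to treat the samples with $s<R\kappa$.

Suppose first that $|U|/(\varphi+T)$ is bounded. If $T\le\varphi$, these samples have $\Delta_\varphi\le s+C\varphi\le C'\varphi$, and the first bound in Eq. (13) shows that they contribute $O(|U|\varphi)$. If $T>\varphi$, their probability is $O(T^2)$, and the second bound gives the same conclusion. Thus

$$
\langle I_{\rm int}\rangle=U\varphi\,\langle D;\,s\ge R\kappa\rangle+O(|U|\varphi).
\tag{15}
$$

If instead $|U|>\varphi+T$, Eq. (12) and the third bound give $I_{\rm int}\ge-C\varphi/s$. The samples with $s<R\kappa$ then contribute at least $-C\varphi\kappa\ge-2C|U|\varphi$. So Eq. (15) always holds as a lower bound.

For the mean square current, let $\mu=|U|+T\ll\varphi$. The same estimates applied to $I^2$ give

$$
\big|I(U)^2-I(0)^2-2UI_0\,\delta I\big|\le\frac{C|U|}{\Delta_\varphi}\min\Big(1,\frac{\mu}{\Delta_\varphi}\Big).
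$$

For $s\ge R\kappa$ the bound improves to $C|U|\mu\varphi^2/s^4$, because $I^2$ has a double zero at $\varphi=0$. Averaging with Eq. (11), we find

$$
\langle I(U)^2\rangle-\langle I(0)^2\rangle=2U\langle I_0\,\delta I\rangle+O\big(|U|\mu\ln(\varphi/\mu)\big),
\tag{16}
$$

and the error is $o(|U|\varphi)$.

We now evaluate the two leading terms near a regular crossing, starting with $N=2p$. If $P$ projects on the $p$ lowest levels, the first order energy is $U\delta E$, with

$$
\delta E=\sum_{ij}v_{ij}\big(2P_{ii}P_{jj}-|P_{ij}|^2\big),\qquad \delta I=-\partial_\varphi\delta E .
\tag{17}
$$

The two crossing levels span a subspace which is smooth in $w$ and $\varphi$. We choose a smooth orthonormal basis of it which is complex conjugated under $\varphi\to-\varphi$. The two-level matrix becomes $\bar\epsilon+X\sigma_z+Y\sigma_x+Z\sigma_y$. Here $\bar\epsilon$, $X$ and $Y$ are even in $\varphi$, while $Z$ is odd, with slope $\pm J$ at the crossing.

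The lower state $\zeta$ has Bloch vector $\mathbf m=-(X,Y,Z)/r$, where $2r=\Delta_\varphi$. We have $P=P_c+|\zeta\rangle\langle\zeta|$, where $P_c$ is smooth and $|\zeta\rangle\langle\zeta|$ is affine in $\mathbf m$. So $\delta E$ is a polynomial of degree two in $\mathbf m$ with smooth coefficients.

The terms of Eq. (17) that contain $P_c$ are affine in $\mathbf m$. The other direct and exchange terms combine into $\sum v_{ij}|\zeta_i|^2|\zeta_j|^2$. At zero flux the basis and $P_c$ are real, so $m_3$ drops out of the polynomial, and

$$
|\zeta_i|^2=|u_i|^2+m_1\,\mathrm{Re}\,u_i^2+m_2\,\mathrm{Im}\,u_i^2 .
$$

Write $X+iY=\rho e^{i\vartheta}$ at zero flux. With the coefficients frozen at the crossing, $r^2=\rho^2+J^2\varphi^2$ and

$$
\delta E=\text{const}-\frac\rho r\,\ell(\vartheta)+\frac{\rho^2}{r^2}\,Q(\vartheta),\qquad
Q(\vartheta)=\sum_{ij}v_{ij}\,\mathrm{Re}(e^{-i\vartheta}u_i^2)\,\mathrm{Re}(e^{-i\vartheta}u_j^2).
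\tag{18}
$$

The function $\ell$ is a linear combination of $\cos\vartheta$ and $\sin\vartheta$, so its angular mean is zero. The angular mean of $Q$ is $q/2$.

For odd $N$, only one spin species has its Fermi level at the crossing. The direct and exchange terms of $\zeta$ with itself then cancel. Hence $Q=0$, and the calculation below gives $A=B=0$.

Two derivatives of Eq. (18) at zero flux give

$$
D=\frac{J^2}{\rho^2}\,\big[2Q(\vartheta)-\ell(\vartheta)\big]+O(1/\rho).
\tag{19}
$$

The error accounts for the freezing. A flux derivative acting on a smooth coefficient leaves at most one derivative on $\mathbf m$, and the coefficients differ by $O(\rho)$ from their values at the crossing.

The crossings outside $\mathcal N$ are regular and form a compact set. We cover them with finitely many charts in which $X$ and $Y$ are coordinates, and use a smooth partition of unity. In each chart the probability density is smooth, and

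$$
\int_{\rho\ge R\kappa/2}\rho\,d\rho\,d\vartheta\;\frac{J^2}{\rho^2}\,(2Q-\ell)=2\pi J^2q\,\ln(1/\kappa)+O(1).
$$

The remaining samples either have a gap bounded below, and contribute $O(1)$, or lie in $\mathcal N$. By Eqs. (9) and (14), the latter contribute at most $C\varepsilon\ln(1/\kappa)+O(1)$. Since $\varepsilon$ is arbitrary,

$$
\langle D;\,s\ge R\kappa\rangle=[A+o(1)]\ln(1/\kappa).
$$

With Eq. (15) this proves Eqs. (4) and (5).

For the mean square current, we have $|I_0\delta I|\le C/\Delta_\varphi$ in all samples and $|I_0\delta I|\le C\varphi^2/s^3$ when $s\ge R\varphi$. Fix a small $\eta$. The samples with $\Delta_\varphi\le\eta\varphi$ or $s\ge\varphi/\eta$ contribute $O(\eta\varphi)$ to $\langle I_0\delta I\rangle$. The other samples in $\mathcal N$ contribute $O(\varepsilon\varphi/\eta)$.

In what is left, $r$ is comparable to $\varphi$. The free energy at $U=T=0$ is $-2r$ plus a smooth even function of $\varphi$. With Eq. (18) this gives

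$$
I_0=\frac{2J^2\varphi}{r}+O(\varphi),\qquad
\delta I=\frac{J^2\varphi}{r^3}\Big[\frac{2\rho^2}{r}\,Q-\rho\,\ell\Big]+O(1).
$$

These samples have probability $O(\varphi^2)$, so the errors are negligible. We let $\varphi$, $\varepsilon$ and $\eta$ tend to zero in this order, and rescale $\rho=\varphi\tau$. The result is

$$
\frac{2\langle I_0\,\delta I\rangle}{\varphi}\to
8\pi\Big\langle J^4q\int_0^\infty\frac{\tau^3\,d\tau}{(\tau^2+J^2)^{5/2}}\Big\rangle_\times
=\frac{16\pi}{3}\langle J^3q\rangle_\times ,
$$

where crossings with $J=0$ contribute nothing. With Eq. (16) this proves Eq. (6).

We turn to the sign, beginning with the Hubbard interaction. Here $q=\sum_i|u_i|^4\ge1/\Omega$ at every crossing. More generally, $q\ge v_{\min}/\Omega$ if $v$ is positive definite with smallest eigenvalue $v_{\min}$. This includes the regularized Coulomb repulsion $v_{ij}=(r_{ij}^2+r_0^2)^{-1/2}$. So $A,B\ge0$, and both are strictly positive as soon as there is one regular crossing with $J\ne0$.

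To find such crossings for any $W$, take a small potential that depends only on the channel. The levels are $-2\cos k+e_\nu$, where $k\in2\pi\mathbb Z/L$ and the $e_\nu$ are the levels of the cross-section. We can choose the potential so that different $\nu$ never give equal levels. Indeed a coincidence is a polynomial condition on the potential, and it fails when the channel energies are far apart.

Each pair $\pm k$ with $k\ne0,\pi$ is then an exactly double level, with

$$
u_{n\alpha}=L^{-1/2}e^{ikn}\chi_\alpha,\qquad J=2|\sin k|/L ,
$$

where $\chi$ is the real transverse mode. The real and imaginary parts of $u^2$ are independent unless $k=\pm\pi/2$. So all but at most $4M$ levels belong to regular pairs with $J\ne0$. Any $4M+2$ consecutive levels include the lower member of such a pair, which is the statement made after Eq. (6).

A nearest neighbour interaction is not positive definite, and its sign depends on the states at the crossing. Let $v_{ii}=v_0$, and let $v_{ij}=v_1$ for neighbours. Suppose that the Fermi level of the clean ring, for even $N$, is an isolated pair $\pm k$ with $k\ne\pi/2$. For small $W$ all crossings are close to this one. By continuity, $A$ and $B$ then both have the sign of

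$$
q=\frac1L\Big[(v_0+2v_1\cos2k)\sum_\alpha\chi_\alpha^4+v_1\sum_{\alpha\sim\beta}\chi_\alpha^2\chi_\beta^2\Big],
\tag{20}
$$

provided this is nonzero. The last sum runs over ordered pairs of neighbouring channels.

For $v_0=0$ and $v_1>0$ in 1D, the sign is that of $\cos2k$. The contribution is diamagnetic and lowers the typical current between $1/4$ and $3/4$ filling, as found in Refs. [7,8].

For a rectangular cross-section with open boundaries, $\chi$ is a product of standing waves with wave numbers $k_1,\dots,k_{d-1}$. If none of these equals $\pi/2$, elementary trigonometric sums give

$$
q=\frac{v_1}{L}\Big(\sum_\alpha\chi_\alpha^4\Big)\Big[2\cos2k+\frac23\sum_{l=1}^{d-1}(2+\cos2k_l)\Big].
$$

In 3D the bracket can be negative only if $\cos2k<-2/3$, and for $d\ge4$ it is always positive. This makes quantitative the competition between longitudinal and transverse bonds described in Ref. [7]. It also shows that a nearest neighbour repulsion does not always lower the typical current, since at low flux $B$ has the sign of $A$ in these rings. This is consistent with the small positive values of the canonical $\langle I\,\delta I\rangle$ reported near zero flux in Ref. [7].

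In conclusion, the low-flux response to a weak interaction is governed by a single quantity, $q=\sum v_{ij}u_i^2\bar u_j^{\,2}$, evaluated at level crossings. After averaging over the filling, a Hubbard repulsion gives a paramagnetic current and increases the typical current, in any dimension and for any disorder. The paramagnetic sign holds for the exact interacting system, including when the interaction is much larger than the flux and the temperature.

These results are asymptotic for a given ring. We have not estimated how their range of validity depends on its size, and they say nothing about fluxes of order $\Phi_0/4$ or about the measured amplitudes. For $|U|\gg\varphi+T$ we have proved only the lower bound (5).

---

[1] L. P. Lévy, G. Dolan, J. Dunsmuir and H. Bouchiat, Phys. Rev. Lett. **64**, 2074 (1990).

[2] V. Chandrasekhar *et al.*, Phys. Rev. Lett. **67**, 3578 (1991).

[3] D. Mailly, C. Chapelier and A. Benoit, Phys. Rev. Lett. **70**, 2020 (1993).

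[4] A. C. Bleszynski-Jayich *et al.*, Science **326**, 272 (2009); H. Bluhm *et al.*, Phys. Rev. Lett. **102**, 136802 (2009).

[5] V. Ambegaokar and U. Eckern, Phys. Rev. Lett. **65**, 381 (1990).

[6] U. Eckern, Z. Phys. B **82**, 393 (1991); G. Montambaux, cond-mat/9602071; D. Ullmo *et al.*, cond-mat/9710014.

[7] M. Ramin, B. Reulet and H. Bouchiat, Phys. Rev. B **51**, 5582 (1995), cond-mat/9412012.

[8] M. Kamal, Z. H. Musslimani and A. Auerbach, cond-mat/9501122.

[9] T. Giamarchi and B. S. Shastry, Phys. Rev. B **51**, 10915 (1995).

[10] G. Bouzerar and D. Poilblanc, cond-mat/9512153; M. Goldstein and R. Berkovits, cond-mat/0308222; E. Gambetti, cond-mat/0501204.

[11] S. Sitotaw and R. A. Serota, cond-mat/9809301; B. Murzaliev, arXiv:2610.25555.

[12] J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929); M. Wilkinson and E. J. Austin, Phys. Rev. A **47**, 2601 (1993).

[13] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

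[14] D. Bath, M. Mustață and U. Walther, arXiv:2412.11309. They prove that irreducible multi-affine polynomials define hypersurfaces with rational singularities. Our proof does not use this theorem.

[15] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. II.
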